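\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\allowdisplaybreaks

\begin{document}
\title[Gauss sums weighted by central $L$-values]{Generalized Gauss sums and tame character sums weighted by the fourth power of central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang's conjecture, now a theorem, says that the size of a generalized quadratic Gauss sum modulo a prime $p$ is uncorrelated with $|L(1,\chi)|$. We prove the corresponding statement at the central point, with the weights $|L(1/2,\chi)|^4$ and $|L(1/2,f\otimes\chi)|^2$, for all moments and for Gauss sums of any fixed degree dividing $p-1$. More generally, these weights are orthogonal to the Mellin transform of every tame trace function with rational singularities, apart from explicit exceptions of rank one. The proof rests on estimates for bilinear forms which improve on Parseval's bound for all lengths up to $p^{1-\varepsilon}$. They apply in particular to the hyper-Kloosterman kernel $\Kl_r(ab)$.
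\end{abstract}
\maketitle

\section{Introduction and statement of the results}
Let $p$ be an odd prime and let $k\geq2$ divide $p-1$. To a Dirichlet character $\chi$ modulo $p$ and an integer $n$ prime to $p$ one attaches the generalized Gauss sum
\[
G_k(n,\chi;p)=\sum_{a=1}^{p-1}\chi(a)e\left(\frac{na^k}{p}\right),\qquad e(y)=e^{2\pi iy}.
\]
For $k=2$ this is the generalized quadratic Gauss sum. Its absolute value fluctuates between $0$ and $k\sqrt p$ as $\chi$ varies. Zhang \cite{Zh} predicted that these fluctuations are unrelated to those of $L(1,\chi)$. Write $\chi_0$ for the principal character and $C$ for the limiting mean value of $|L(1,\chi)|$.

\begin{conjecture}\label{C1}
For every integer $m\geq1$, as $p\to\infty$,
\[
\sum_{\chi\neq\chi_0}|G_2(n,\chi;p)|^{2m}\,|L(1,\chi)|\sim C\sum_{\chi\bmod p}|G_2(n,\chi;p)|^{2m}.
\]
\end{conjecture}

Bag and Barman \cite{BB} completed the cases $m\leq4$. The full conjecture follows from the work of Bag, Rojas-Le\'on and Zhang \cite{BRZ} and of Xi \cite{Xi}. Bag \cite{Bag} has studied the case $k=3$.

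At $s=1$ the weight is close to a very short Dirichlet polynomial. At $s=1/2$ it is not, and the problem becomes harder as the power of the $L$-value grows. Xi \cite{Xi} treated the weight $|L(1/2,\chi)|^2$ for a sum closely related to $G_2$. Moments of degree two twisted by Gauss sums also appear in \cite{BV,BFKMMS,Ea}. In this paper we treat degree four. Here the mean values without any twist are due to Heath-Brown \cite{HB} and Young \cite{Yo} for Dirichlet $L$-functions, and to Kowalski, Michel and Sawin \cite{KMS} for twists of a cusp form.

We work with a general class of character sums. Fix a prime $\ell\neq p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\Sigma\subset\F_p^\times$. We call a lisse $\overline{\mathbb Q}_\ell$-sheaf $\mathcal F$ on $\Gm\setminus\Sigma$ over $\F_p$ \emph{admissible} if
\begin{enumerate}
\item it is pure of weight $0$ and tamely ramified at every point of $\mathbb P^1$;
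\item each of its geometrically irreducible constituents either has rank at least $2$ or is ramified at two or more points of $\Sigma$.
\end{enumerate}
Throughout, the rank of $\mathcal F$ and $|\Sigma|$ are at most a fixed number $B$. We write $F$ for the trace function of $\mathcal F$, extended by zero to $\Sigma$, and put
\[
\widetilde F(\chi)=\frac1{\sqrt p}\sum_{x\in\F_p^\times}F(x)\chi(x).
\]
Examples are the Legendre symbol $\bigl(\frac{x^2-1}{p}\bigr)$ and the normalized trace of Frobenius of the Legendre family of elliptic curves, both of which occur in \cite{BB}. We also put
\[
\Kl_r(x)=p^{-\frac{r-1}2}\sum_{y_1\cdots y_r=x}e\Bigl(\frac{y_1+\dots+y_r}p\Bigr),\qquad
(F\star\Kl_2)(x)=\frac1{\sqrt p}\sum_{t\in\F_p^\times}F(t)\Kl_2(tx).
\]

A moment of degree four leads to bilinear forms with kernels $F(a/b)$ and $(F\star\Kl_2)(ab)$, in two variables of length about $p$. Parseval's identity bounds such a form by $O(\sqrt p\,\|\alpha\|\|\beta\|)$, where $\|\cdot\|$ is the $\ell^2$-norm of the coefficients. This is exactly the size of the main term. Our first two results improve on Parseval's bound for all lengths up to $p^{1-\varepsilon}$. No improvement is possible for the length $p-1$.

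\begin{theorem}\label{quot}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. For every admissible $\mathcal F$ and all complex numbers $\alpha_a,\beta_b$,
\[
\sum_{a,b\leq p^{1-\varepsilon}}\alpha_a\beta_bF(a/b)\ll_{\varepsilon,B}p^{1/2-\delta}\|\alpha\|\|\beta\|.
\]
\end{theorem}

\begin{theorem}\label{prod}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $K=F\star\Kl_2$ with $\mathcal F$ admissible, or let $K(x)=\Kl_r(cx)$ with $r\geq2$ and $c\in\F_p^\times$. Then
\[
\sum_{a,b\leq p^{1-\varepsilon}}\alpha_a\beta_bK(ab)\ll_{\varepsilon,B,r}\sqrt p\,\exp\Bigl(-\frac{\delta\log p}{\log\log p}\Bigr)\|\alpha\|\|\beta\|.
\]
\end{theorem}

The estimates of \cite{KMS} and of Fouvry, Kowalski, Michel and Sawin \cite{FKMS} are designed for lengths near or below $\sqrt p$, and do not beat Parseval's bound when both lengths are close to $p$. Condition (2) would be hard to remove. For $F(x)=\bigl(\frac{x-1}p\bigr)$, Theorem \ref{quot} would give cancellation in smoothed sums of the Legendre symbol over every interval of length $p^\varepsilon$.

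To state the main theorems, let $\LL(\chi)$ and $\M$ be one of the two pairs
\begin{align*}
\LL(\chi)&=L(1/2,\chi)^2,& \M&=\frac{(\log p)^4}{2\pi^2};\\
\LL(\chi)&=L(1/2,f\otimes\chi),& \M&=2\kappa_f\log p.
\end{align*}
Here $f$ is a fixed holomorphic newform with trivial nebentypus and normalized Hecke eigenvalues $\lambda_f(a)$, and $\kappa_f=\lim_{x\to\infty}x^{-1}\sum_{a\leq x}\lambda_f(a)^2$. In both cases the mean value of $|\LL(\chi)|^2$ is asymptotic to $\M$.

\begin{theorem}\label{MT-1}
As $p\to\infty$, uniformly for admissible $\mathcal F$,
\[
\sum_{\chi\neq\chi_0}\widetilde F(\chi)\,|\LL(\chi)|^2=o(p\M).
\]
\end{theorem}

\begin{theorem}\label{MT-2}
Fix an integer $k\geq2$ and a real number $m>0$. As $p\to\infty$ with $p\equiv1\pmod k$, uniformly for $n$ prime to $p$,
\[
\sum_{\chi\neq\chi_0}|G_k(n,\chi;p)|^{2m}|\LL(\chi)|^2\sim\M\sum_{\chi\bmod p}|G_k(n,\chi;p)|^{2m}\sim\frac{I_k(m)}k\,p^{m+1}\M,
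\]
where $I_k(m)=\int_{[0,1]^k}|e(t_1)+\dots+e(t_k)|^{2m}\,dt$. In particular, for integers $m\geq1$,
\[
\sum_{\chi\neq\chi_0}|G_2(n,\chi;p)|^{2m}|L(1/2,\chi)|^4\sim\binom{2m}m\frac{p^{m+1}(\log p)^4}{4\pi^2}.
\]
\end{theorem}

Thus Conjecture \ref{C1} holds at the central point for both weights of degree four. The sums in Theorem \ref{MT-1} are weighted forms of the Weyl sums in Katz's equidistribution theory of Mellin transforms \cite{KaCE}, and Theorem \ref{MT-2} is one application. We obtain no rate of convergence in these two theorems. We also prove nothing for the weight $|L(1/2,\chi)|$ itself.

Theorems \ref{quot} and \ref{prod} are proved in two steps. First, by estimating the trace of a high power, we show that the matrix of the bilinear form has only boundedly many large singular values. Second, by dilating the variables, we show that one large singular value would produce many. For the kernel $K(ab)$ we dilate by the divisors of an integer with many prime factors.

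Playing a trace against a multiplicity is an idea of Sarnak and Xue \cite{SX}, and the dilations are related to the shifts of Friedlander and Iwaniec \cite{FI}. Our cyclic sums resemble the necklace sums of Kunisky \cite{Ku}. For $\Kl_2$, the group $\SL_2$ was brought to bear on bilinear forms by Shkredov \cite{Sh} and Pascadi \cite{Pa}; see also \cite{BP}. We pass from mean values to pointwise bounds in the spirit of Xu \cite{Xu} and \cite{FKMS}. The strata in Lemma \ref{trq} are those of the dual arrangement of \cite{FKS}.

\section{Proof of Theorems \ref{quot} and \ref{prod}}
Let $0<\varepsilon<1$, put $\gamma=\varepsilon/3$, and assume that $p$ is large. We shall also work over the extensions $\F_q$ of $\F_p$, with additive character $\psi(x)=e(\mathrm{Tr}(x)/p)$. There $F$ is again the trace function of $\mathcal F$, and $K$ is defined by the same formulas with $q$ and $\psi$. Implied constants never depend on $p$ or $q$.

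Let $U$ be the matrix indexed by $\F_q^\times$ with entries $q^{-1/2}F(x/y)$ (the \emph{quotient case}) or $q^{-1/2}K(xy)$ (the \emph{product case}). For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_d$ is the Schatten $d$-norm. Deligne's theorem \cite{De} gives
\begin{equation}\label{basic}
U(x,y)\ll q^{-1/2},\qquad\|U\|\ll1.
\end{equation}
For the first bound with $K=F\star\Kl_2$, note that the Kloosterman sheaf is totally wild at $\infty$ while $\mathcal F$ is tame. For the second, the singular values of $U$ are absolute values of products of normalized Gauss sums and values of $\widetilde F$. The latter are bounded because no constituent of $\mathcal F$ is a Kummer sheaf.

Let $d\geq4$ be even. It will depend only on $\varepsilon$, and indices are read modulo $d$. Let $T_a$ be the diagonal matrix with entries $\psi(ax)$. For $h\in\F_q^d$ put
\[
S(h)=\tr\bigl(T_{h_1}UT_{h_2}U^*\cdots T_{h_{d-1}}UT_{h_d}U^*\bigr).
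\]
Then, for each $i$,
\begin{equation}\label{mean}
S(h)\ll q,\qquad q^{-2}\sum_{h_i,h_{i+1}\in\F_q}|S(h)|^2\ll1.
\end{equation}
The first bound follows from \eqref{basic}. For the second, write
\[
S(h)=\sum_{x,y}\psi(h_ix+h_{i+1}y)U'(x,y)U''(y,x)
\]
with $U'\in\{U,U^*\}$ and $\|U''\|\ll1$. By Parseval's identity the mean square is $\ll q^{-1}\|U''\|_2^2\ll1$.

Now take $q=p$ and $H=\lceil p^\gamma\rceil$. Let $h_1,\dots,h_d$ be independent random variables, each the difference of two independent uniform elements of $\{1,\dots,H\}$. Each $h_i$ takes any given value in $\F_p$ with probability at most $1/H$. The diagonal matrix $P=\E\,T_{h_i}$ has entries $|H^{-1}\sum_{a\leq H}e(ax/p)|^2$. They lie in $[0,1]$, and they are at least $1/4$ for $1\leq x\leq p/(6H)$. With $X=P^{1/2}UP^{1/2}$ we have
\[
\|X\|_d^d=\E\,S(h).
\]
Most of this section is devoted to showing that this is bounded for a suitable $d$.

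Expanding the trace gives
\begin{equation}\label{expand}
S(h)=q^{-\frac12\dim Z}\sum_{z\in Z(\F_q)}\Phi(z)\psi(\varphi_h(z)),
\end{equation}
where $Z$ is open in a torus. In the quotient case $z=(x_1,\dots,x_d)$,
\[
\varphi_h=h\cdot x,\qquad\Phi=\prod_{i\text{ odd}}F(x_i/x_{i+1})\overline{F(x_i/x_{i-1})},
\]
and $Z$ is the complement of the hyperplanes
\begin{equation}\label{arr}
x_i=0\quad(\text{all }i),\qquad x_i=sx_{i\pm1}\quad(i\text{ odd},\ s\in\Sigma).
\end{equation}
In the product case
\begin{equation}\label{phase}
\varphi_h=\sum_ih_ix_i-\sum_i(-1)^i(y_{i1}+\dots+y_{ir}),\qquad y_{i1}=\frac{t_ix_ix_{i+1}}{y_{i2}\cdots y_{ir}}.
\end{equation}
If $K(x)=\Kl_r(cx)$, then $t_i=c$, $\Phi=1$, and the coordinates are $x_i,y_{i2},\dots,y_{ir}$. If $K=F\star\Kl_2$, then $r=2$, the $t_i\notin\Sigma$ are further coordinates, and $\Phi=\prod_{i\text{ odd}}F(t_i)\overline{F(t_{i+1})}$.

In the quotient case and for $K=F\star\Kl_2$, let $\Gm$ scale all the variables $x$ and $y$. Then $\varphi_h$ is homogeneous of degree one, and $\Phi$ is the trace function of a lisse sheaf $\mathcal G$ of weight $0$ on $\Omega=Z/\Gm$. The first lemma concerns these two cases.

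\begin{lemma}\label{point}
Let $Y$ be a non-empty open subset of an affine subspace of $\A^d_{\F_p}$. Suppose that
\[
\mathcal X=\{(h,z)\in Y\times\Omega:\varphi_h(z)=0\}
\]
is the complement of a divisor with relative normal crossings in a smooth proper $Y$-scheme. Suppose also that $\sum_{h\in Y(\F_q)}|S(h)|^2\ll q^{\dim Y}$ for all $q$. Then $S(h)\ll1$ for every $h\in Y(\F_p)$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal G$ is a tensor product of pull-backs of $\mathcal F$ and its dual. Tameness is preserved by extensions of discrete valuation rings, so $\mathcal G$ is tame along the boundary divisor in every fibre. Hence its higher direct images with compact supports under $\pi:\mathcal X\to Y$ are lisse \cite[4.7.1]{KaSE}. They are mixed by \cite{De}, so their irreducible constituents are pure.

Summing over the $\Gm$-orbits in \eqref{expand} shows that $q^{\frac12\dim Z}S(h)$ is the trace function of the virtual lisse sheaf
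\[
[R\pi_!\mathcal G(-1)]-[R\Gamma_c(\Omega_{\overline\F_p},\mathcal G)]=\sum_{\mathcal V}n_{\mathcal V}[\mathcal V].
\]
Here the $\mathcal V$ are distinct, arithmetically irreducible and pure, and the $n_{\mathcal V}$ are non-zero integers. The Betti number bounds of \cite{QST} give $\sum|n_{\mathcal V}|\operatorname{rank}\mathcal V\ll_{B,d}1$. It therefore suffices to show that the largest weight $w$ of a $\mathcal V$ is at most $\dim Z$.

Suppose not, and let $\Theta$ be the trace function of the part of weight $w$. The hypothesis and the triangle inequality give
\[
m_\nu:=q^{-w-\dim Y}\sum_{h\in Y(\F_q)}|\Theta(h)|^2\longrightarrow0\qquad(q=p^\nu,\ \nu\to\infty).
\]
By the trace formula and \cite{De},
\[
m_\nu=\sum_{\mathcal V,\mathcal V'\text{ of weight }w}n_{\mathcal V}n_{\mathcal V'}\tr\bigl(\mathrm{Frob}^\nu\mid(\mathcal V\otimes\mathcal V'^\vee)_{\pi_1^{\rm geom}}\bigr)+o(1).
\]
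The eigenvalues here have modulus one. Since $\mathcal V\otimes\mathcal V'^\vee$ is semisimple, the eigenvalue $1$ has multiplicity one if $\mathcal V=\mathcal V'$ and zero otherwise. So the Ces\`aro means of $m_\nu$ tend to $\sum n_{\mathcal V}^2\geq1$, a contradiction.
\end{proof}

For $u,v\in\F_q$ let $R_{u,v}$ be the matrix with entries
\[
R_{u,v}(x,y)=q^{-1}F(x/y)\overline{F\bigl((x+u)/(y+v)\bigr)},
\]
taken to be zero if $x=-u$ or $y=-v$. Clearly $\|R_{u,v}\|_2\ll1$.

\begin{lemma}\label{box}
If $(u,v)\neq(0,0)$, then $\|R_{u,v}\|\ll q^{-1/4}$.
\end{lemma}

\begin{proof}
For $y\neq0,-v$, let $\mathcal A_y$ and $\mathcal B_y$ be the pull-backs of $\mathcal F$ by $x\mapsto x/y$ and by $x\mapsto(x+u)/(y+v)$. We regard them over $\overline\F_p$, where they are semisimple. The finite singular points of $\mathcal A_y,\mathcal B_y,\mathcal A_{y'},\mathcal B_{y'}$ are among
\[
0,\quad-u,\quad sy,\quad s(y+v)-u,\quad sy',\quad s(y'+v)-u\qquad(s\in\Sigma).
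\]
For all but $O(q)$ pairs $(y,y')$, two of these coincide only if they are identical as functions of $(y,y')$. We claim that, for such a pair, $\mathcal A_y\otimes\mathcal B_y^\vee$ and $\mathcal A_{y'}\otimes\mathcal B_{y'}^\vee$ have no common constituent.

Let $\mathcal N$ be one. It is unramified at all the points $sy$, and some constituent $\mathcal A$ of $\mathcal A_y$ is a quotient of $\mathcal N\otimes\mathcal B_y$. So $\mathcal A$ can be ramified at $sy$ only if $\mathcal B_y$ is, which forces $u=sv$. This holds for at most one $s$. An irreducible tame lisse sheaf on $\Gm$ has rank one, so by admissibility $\mathcal A$ is ramified at exactly one point $sy$.

Then $u=sv\neq0$, and $\mathcal B_y$ is unramified at $0$. On $\mathcal N\otimes\mathcal B_y$, inertia at $0$ acts only on the first factor and inertia at $sy$ only on the second. These actions therefore commute on $\mathcal A$. The tame fundamental group of $\mathbb P^1\setminus\{0,sy,\infty\}$ is topologically generated by an inertia element at $0$ and one at $sy$. Hence $\mathcal A$ has rank one, contrary to admissibility. This proves the claim.

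By \cite{De}, the corresponding entries of $R_{u,v}^*R_{u,v}$ are $O(q^{-3/2})$. The other $O(q)$ entries are $O(q^{-1})$. Thus $\|R_{u,v}\|^4\leq\|R_{u,v}^*R_{u,v}\|_2^2\ll q^{-1}$.
\end{proof}

\begin{lemma}\label{trq}
In the quotient case, $\|X\|_d\ll1$ for some $d=d(\varepsilon)$.
\end{lemma}

\begin{proof}
A \emph{flat} is an intersection of some of the hyperplanes \eqref{arr}, the whole space included. For $h\in\F_p^d$ let $\mathcal R=\mathcal R(h)$ be the sum of the flats contained in $h^\perp$. Put $\kappa=\lceil1/\gamma\rceil$. There are $O(1)$ possible subspaces $\mathcal R$, and $h$ is orthogonal to a given one with probability at most $H^{-\dim\mathcal R}$. So $\dim\mathcal R\geq\kappa$ has probability $O(1/p)$, and this event contributes $O(1)$ to $\E\,S(h)$ by \eqref{mean}. It remains to prove $S(h)\ll1$ for a fixed $h$ with $\dim\mathcal R<\kappa$.

We build a set $J$ of indices, starting from $J=\emptyset$. Suppose that some $v\in\mathcal R(\overline\F_p)$ has at least one, but fewer than $4(\kappa+|J|)+2$, non-zero coordinates outside $J$. We then add their indices to $J$ and repeat. Each step increases the dimension of $\mathcal R\cap\A^J$, where $\A^J$ is the coordinate subspace. So the process stops, with $|J|$ bounded in terms of $\kappa$ alone. We may therefore choose $d$ in advance so that $d>2|J|+\kappa+2$.

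Put $\mathcal R'=\mathcal R+\A^J$. Let $Y$ consist of those $h'\in h+\mathcal R'^\perp$ which vanish on no flat that is not contained in $\mathcal R$. It is open in $h+\mathcal R'^\perp$ and contains $h$. We check the two hypotheses of Lemma \ref{point}.

For each flat $V$, the restriction of $h'$ to $V$ is either zero throughout $Y$ or nowhere zero on $Y$. The spaces $\mathbb P(V\cap h'^\perp)$ thus form a family of projective subbundles of $\mathbb P(h'^\perp)$ over $Y$ which is closed under intersection. Blow up the proper ones in order of increasing dimension, as in \cite{DP}. All centres are smooth over $Y$. The result is a smooth projective $Y$-scheme in which the complement of $\mathcal X$ has relative normal crossings.

By orthogonality, the mean of $|S|^2$ over $h+\mathcal R'^\perp(\F_q)$ is
\begin{equation}\label{corr}
\sum_{v\in\mathcal R'(\F_q)}\psi(-h\cdot v)\,q^{-d}\sum_x\Phi(x)\overline{\Phi(x+v)},
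\end{equation}
where $\Phi$ is extended by zero. The normalized inner sum is the trace of a product of $d$ matrices. The $i$th is $R_{v_i,v_{i+1}}$ for odd $i$ and $R_{v_{i+1},v_i}^*$ for even $i$.

If $v\notin\A^J$, then $v$ has at least $4(\kappa+|J|)+2$ non-zero coordinates. Use the norm $\|\cdot\|_2$ for two of the factors and the operator norm for the others. By Lemma \ref{box} the trace is $O(q^{-\kappa-|J|})$. Since $\dim\mathcal R'\leq\kappa+|J|$, these $v$ contribute $O(1)$ to \eqref{corr}.

The terms with $v\in\A^J$ add up to the mean of $|S(h')|^2$ over all $h'$ that agree with $h$ on $J$. Two consecutive indices lie outside $J$, so this is $O(1)$ by \eqref{mean}. Lemma \ref{point} now gives $S(h)\ll1$.
\end{proof}

For the product case we need the expansion theorem of Bourgain and Gamburd \cite{BG} in the following form.

\begin{lemma}\label{exp}
There is $L=L(\gamma)$ with the following property. Take $L$ independent random elements of $\SL_2(\F_p)$, each lying in any given coset of a proper subgroup with probability at most $p^{-\gamma}$. Then their product takes each value with probability $O(p^{-3})$.
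\end{lemma}

\begin{proof}
Let $g$ be one of the elements and $g'$ an independent copy. The law $\mu$ of $g'^{-1}g$ is symmetric and satisfies the same bound on cosets. For such a measure, \cite[Lemma 3 and (15)]{Bo} gives $\|\mu^{*l}\|_\infty<2p^{-3}$ with $l=l(\gamma)$. So convolution by $\mu^{*l}$, which is positive semidefinite, has trace at most $2$. Its eigenvalues on functions of mean zero have multiplicity at least $(p-1)/2$. Hence convolution by the law of $g$ has norm $O(p^{-1/(2l)})$ on these functions, and $L=6l$ suffices.
\end{proof}

\begin{lemma}\label{trp}
In the product case, $\|X\|_d\ll1$ for some $d=d(\varepsilon)$.
\end{lemma}

\begin{proof}
Take an even $d\geq24L/\gamma$. If $K(x)=\Kl_r(cx)$, put $\Sigma=\{c\}$. For $s_1,\dots,s_d\in\Sigma$ let
\[
g_i=\begin{pmatrix}h_i&-s_{i-1}\\1&0\end{pmatrix}.
\]
An \emph{arc} is a sequence $i,i+1,\dots,j$ of at most $d$ consecutive indices. Call it \emph{bad} if the upper left entry of $g_j\cdots g_i$ vanishes for some choice of $s_1,\dots,s_d$. Call $h$ \emph{good} if there is no bad arc and, for every such choice, $g_d\cdots g_1$ has distinct eigenvalues. The good $h$ form an open set $Y\subset\A^d$. Arcs of length one show that all $h_i$ are non-zero on $Y$.

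\emph{Step 1: non-degeneracy.} Let $h\in Y(\overline\F_p)$. Let $w$ be a real linear form on the exponents of monomials whose maximum $w_0$ over the monomials of \eqref{phase} is positive. Let $\varphi_h^w$ be the sum of the terms attaining it. Let $E$ be a set of indices with $w(t_i)=0$ for $i\in E$, and substitute values $t_i=s_i\in\Sigma$ for $i\in E$. For $K(x)=\Kl_r(cx)$, the set $E$ contains all indices. We claim that $\varphi_h^w$ has no critical point on the torus of the remaining variables.

Suppose that there is one. Write $x_i^*$ for the value of $x_i$ if that term occurs in $\varphi_h^w$, and $x_i^*=0$ otherwise. Define $y_{ij}^*$ likewise, and put $\nu_i=(-1)^iy_{i1}^*$. The equations for a critical point are
\[
y_{i1}^*=\dots=y_{ir}^*,\qquad h_ix_i^*=\nu_i+\nu_{i-1},\qquad\nu_i=0\text{ for }i\notin E.
\]
Since $\varphi_h^w$ has at least one term, some $\nu_i$ is non-zero. For each such $i$ we have $i\in E$ and
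\[
rw_0=w(x_i)+w(x_{i+1})\leq2w_0.
\]
So $r=2$, both $x_i$ and $x_{i+1}$ occur in $\varphi_h^w$, and $\nu_i^2=s_ix_ix_{i+1}$. Put $\theta_i=\nu_i/x_i$ for all $i$. If $\nu_{i-1}\neq0$, the middle equation becomes $h_i=\theta_i+s_{i-1}/\theta_{i-1}$, that is,
\begin{equation}\label{rec}
g_i\begin{pmatrix}\theta_{i-1}\\1\end{pmatrix}=\theta_{i-1}\begin{pmatrix}\theta_i\\1\end{pmatrix}.
\end{equation}
If no $\nu_i$ vanishes, then $\prod\theta_i$ is an eigenvalue of $g_d\cdots g_1$. Its square is $\prod s_i$, which is the determinant, so the two eigenvalues are equal. Otherwise take a maximal run $\nu_i,\dots,\nu_{j-1}$ of non-zero terms. Then $\theta_i=h_i$ and $\theta_j=0$, and \eqref{rec} shows that the arc $i,\dots,j$ is bad. Both conclusions contradict $h\in Y$.

\emph{Step 2: $S(h)\ll1$ for $h\in Y(\F_p)$.} First let $K(x)=\Kl_r(cx)$. The convex hull $\Delta$ of the origin and the exponents of $\varphi_h$ has dimension $rd$. By Step 1, the part of $\varphi_h$ on any face of $\Delta$ not containing the origin has no critical point on the torus. The theorem of Adolphson--Sperber and Denef--Loeser \cite[Corollary 0.2]{Fu} then gives $|S(h)|\leq(rd)!\operatorname{vol}\Delta$.

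Now let $K=F\star\Kl_2$. By homogeneity the condition $w_0>0$ is no restriction. Compactify the torus containing $\Omega$ by a regular complete fan which refines the normal fans of the Newton polytopes of $\varphi_h/x_1$ and of all the $t_i-s$. On the orbit belonging to $w$, the closures of the hypersurfaces $\varphi_h=0$ and $t_i=s$ are cut out by their initial forms. That of $t_i-s$ is a monomial unless $w(t_i)=0$. So Step 1 says that these hypersurfaces are smooth and transversal on every orbit. As in \cite{Kh}, they form with the toric boundary a normal crossings divisor, for every $h\in Y$. The closure of $\mathcal X$ is thus a compactification as required in Lemma \ref{point}. The other hypothesis of that lemma follows from \eqref{mean}.

\emph{Step 3: long arcs.} Let $u^+(a)$ and $u^-(a)$ be the upper and lower unipotent matrices with off-diagonal entry $a$. Then
\[
g_{i+1}g_i=u^+(h_{i+1})\,u^-(-h_i/s_i)\begin{pmatrix}-s_i&0\\0&-s_{i-1}\end{pmatrix}.
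\]
Move the diagonal matrices to the right. A product of $2L$ consecutive $g_i$ becomes a product of $L$ independent elements $u^+(\lambda h_{i+1})u^-(\lambda'h_i)$, with constants $\lambda,\lambda'\in\F_p^\times$, times a fixed matrix.

Such an element lies in a given coset $g\Gamma$ of a proper subgroup with probability at most $1/H$. This is clear if each value of $h_{i+1}$ allows at most one value of $h_i$. Otherwise $\Gamma$ contains $u^-(\F_p)$. Two distinct Sylow $p$-subgroups generate $\SL_2(\F_p)$, so $\Gamma$ is then lower triangular and the coset determines $h_{i+1}$.

By Lemma \ref{exp}, a product of at least $2L$ consecutive $g_i$ takes each value with probability $O(p^{-3})$. Among the matrices of a given determinant, $O(p^2)$ have upper left entry zero or a repeated eigenvalue. Call an arc \emph{short} if its length is less than $2L$, and let $\mathcal E$ be the event that no short arc is bad. We have shown that the probability that $\mathcal E$ holds and $h$ is not good is $O(1/p)$. Step 2 and \eqref{mean} give
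\begin{equation}\label{good}
\E\bigl(S(h)1_{\mathcal E}\bigr)\ll1.
\end{equation}

\emph{Step 4: short arcs.} Put $\mathcal T=\|X\|_d^d$. We may assume $\mathcal T\geq1$. By inclusion and exclusion, $\mathcal T$ differs from the left side of \eqref{good} by $O(1)$ terms $\pm\E(S(h)1_{\mathcal B})$. Here $\mathcal B$ is the event that all members of some non-empty family of short arcs are bad. Let $J$ be the union of the family.

The upper left entry of $g_j\cdots g_i$ is a non-zero polynomial in $h_i,\dots,h_j$, of degree one in each variable. So a given arc is bad with probability $O(1/H)$. A maximal disjoint subfamily has at least $|J|/(6L)$ members. By independence, $\mathcal B$ has probability $O(p^{-\gamma|J|/(6L)})$.

The event $\mathcal B$ depends only on the $h_i$ with $i\in J$. Averaging over the others replaces their $T_{h_i}$ by $P^{1/2}P^{1/2}$. The result is the trace of a product of $d$ matrices, all but at most $2|J|$ of which are $X$ or $X^*$. The remaining ones have bounded operator norm, and hence Schatten $d$-norm $O(p^{1/d})$. By H\"older's inequality the trace is $O(\mathcal Tp^{2|J|/d})$. Since $2/d\leq\gamma/(12L)$, we obtain
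\[
\mathcal T\ll1+\mathcal Tp^{-\gamma/(12L)}.
\]
Thus $\mathcal T\ll1$.
\end{proof}

Both theorems now follow from one observation. Let $A_1,A_2$ be matrices of bounded operator norm with $M$ columns each, all supported in $[1,p/(6H)]$. On this interval $P^{-1/2}$ is bounded. So Lemmas \ref{trq} and \ref{trp} give $\|A_1^{\mathsf T}UA_2\|_d\ll\|X\|_d\ll1$. The $\ell^d$-norm of the diagonal of a matrix is at most its Schatten $d$-norm. Hence
\begin{equation}\label{mult}
\text{if all diagonal entries of }A_1^{\mathsf T}UA_2\text{ equal }\sigma,\text{ then }\sigma\ll M^{-1/d}.
\end{equation}
We assume $\|\alpha\|,\|\beta\|\leq1$. For an integer $1\leq t\leq2p^\gamma$, let $\alpha^{(t)}$ be the vector with entry $\alpha_a$ at $ta$ and zeros elsewhere, and define $\beta^{(t)}$ likewise. These vectors are supported in $[1,p/(6H)]$.

\begin{proof}[Proof of Theorem \ref{quot}]
Let $A_1$ and $A_2$ have the columns $\alpha^{(t)}$ and $\beta^{(t)}$, where $t$ runs over the primes in $(p^\gamma,2p^\gamma]$. A positive integer below $p$ has at most $1/\gamma$ such prime factors, so $\|A_1\|^2,\|A_2\|^2\leq1/\gamma$. Every diagonal entry of $A_1^{\mathsf T}UA_2$ equals $p^{-1/2}\sum\alpha_a\beta_bF(a/b)$. By \eqref{mult} the theorem holds with $\delta=\gamma/(2d)$.
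\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Put $\varpi=(\log p)^2$ and $l=\lfloor\gamma\log p/\log(2\varpi)\rfloor$. Choose $\lceil100/\gamma\rceil$ pairwise coprime integers $Q_j\leq p^\gamma$, each a product of $l$ distinct primes in $(\varpi,2\varpi]$. Say that $Q_j$ is \emph{heavy} for $a$ if more than $l/20$ of its primes divide $a$. A positive integer $a<p$ has at most $2l/\gamma$ prime factors above $\varpi$, so at most $40/\gamma$ of the $Q_j$ are heavy for it.

Split the ranges of $a$ and $b$ into $O(1)$ classes according to which $Q_j$ are heavy. It suffices to treat one pair of classes. We may then fix a $Q=Q_j$ that is heavy for no element of either class.

By a greedy choice there is a set $\mathcal D$ of divisors of $Q$, any two of which differ in more than $l/10$ primes, with
\[
|\mathcal D|\geq2^l\Big/\sum_{i\leq l/10}\binom li\geq2^{l/2}.
\]
If $ta=t'a'$, every prime dividing exactly one of $t,t'$ divides $aa'$. At most $l/10$ primes of $Q$ do so. Hence the vectors $\alpha^{(t)}$, $t\in\mathcal D$, have disjoint supports. The same is true of the $\beta^{(Q/t)}$.

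Take these vectors as the columns of $A_1$ and $A_2$. Form $U$ with the kernel $x\mapsto K(x/Q)$, which is of the same type as $K$. Since $ta\cdot(Q/t)b=Qab$, every diagonal entry of $A_1^{\mathsf T}UA_2$ equals $p^{-1/2}\sum\alpha_a\beta_bK(ab)$. By \eqref{mult} this is $O(2^{-l/(2d)})$, as required.
\end{proof}

\section{Proof of Theorem \ref{MT-1}}
Write $g(\chi)=p^{-1/2}\sum_{x\in\F_p^\times}\chi(x)e(x/p)$. If $\LL(\chi)=L(1/2,\chi)^2$, let $\lambda$ be the divisor function, $D=1$ and $(\kappa,\varrho)=(\pi^{-2},4)$. Otherwise let $\lambda=\lambda_f$, let $D$ be the level of $f$, and put $(\kappa,\varrho)=(\kappa_f,1)$. In both cases $\lambda$ is real, $|\lambda(a)|\leq a^{o(1)}$, and
\begin{equation}\label{RS}
\sum_{a\leq x}\lambda(a)^2\sim\kappa x(\log x)^{\varrho-1},\qquad\M=\frac{2\kappa}\varrho(\log p)^\varrho.
\end{equation}
We recall the approximate functional equation.

\begin{lemma}\cite[\S5.2 and Proposition 14.20]{IK}\label{afe}
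There are signs $\epsilon_\pm$ and bounded real functions $V_\pm$, independent of $p$, with $V_\pm(y)=1+O(y^{1/4})$ and $V_\pm(y)\ll y^{-2}$, such that the following holds. If $p\nmid D$, $\chi\neq\chi_0$ and $\chi(-1)=\pm1$, then
\[
\LL(\chi)=\mathbf A(\chi)+\epsilon_\pm\chi(D)g(\chi)^2\overline{\mathbf A(\chi)},\qquad
\mathbf A(\chi)=\sum_{a\geq1}\frac{\lambda(a)\chi(a)}{\sqrt a}V_\pm\Bigl(\frac ap\Bigr).
\]
\end{lemma}

As in \cite{HB}, we discard the longest terms by a mean square estimate. Fix $0<\varepsilon<1$ and put $N=p^{1-\varepsilon}$. Let $\alpha_a^\pm=\lambda(a)V_\pm(a/p)/\sqrt a$ for $a\leq N$, and let $A_\pm(\chi)=\sum_{a\leq N}\alpha_a^\pm\chi(a)$. By \eqref{RS},
\begin{equation}\label{norm}
\|\alpha^\pm\|^2\sim\tfrac12(1-\varepsilon)^\varrho\M.
\end{equation}
Apply orthogonality separately to the ranges $N<a<p$ and $jp<a<(j+1)p$ for $j\geq1$. With \eqref{RS} and Minkowski's inequality this gives
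\[
\sum_{\chi(-1)=\pm1}|\mathbf A(\chi)-A_\pm(\chi)|^2\ll(\varepsilon+o(1))p\M.
\]
Also $\sum_\chi|A_\pm(\chi)|^2\ll p\M$ and $|A_\pm(\chi_0)|^2\ll N\M$.

For a bounded function $W$ of $\chi$, put $W_\pm(\chi)=(1\pm\chi(-1))W(\chi)$ and
\[
\mathcal Q_\pm(W)=\sum_{\chi\bmod p}W(\chi)|A_\pm(\chi)|^2,\qquad
\mathcal P_\pm(W)=\sum_{\chi\bmod p}W(\chi)\chi(D)g(\chi)^2\overline{A_\pm(\chi)}^{\,2}.
\]
Lemma \ref{afe} and the Cauchy--Schwarz inequality yield
\begin{multline}\label{red}
\sum_{\chi\neq\chi_0}W(\chi)|\LL(\chi)|^2=\sum_\pm\Bigl(\mathcal Q_\pm(W_\pm)+\frac{\epsilon_\pm}2\mathcal P_\pm(W_\pm)+\frac{\epsilon_\pm}2\overline{\mathcal P_\pm(\overline{W_\pm})}\Bigr)\\
+O\bigl((\sqrt\varepsilon+o(1))p\M\bigr),
\end{multline}
where the implied constant does not depend on $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{MT-1}]
Put $F_1(t)=F(1/(Dt))$. By orthogonality,
\begin{align*}
\mathcal Q_\pm(\widetilde F)&=\frac{p-1}{\sqrt p}\sum_{a,b\leq N}\alpha_a^\pm\alpha_b^\pm F(a/b),\\
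\mathcal P_\pm(\widetilde F)&=\frac{p-1}{\sqrt p}\sum_{a,b\leq N}\alpha_a^\pm\alpha_b^\pm(F_1\star\Kl_2)(ab).
\end{align*}
Admissibility is preserved by duality and by the substitutions $x\mapsto cx^{\pm1}$. So both expressions are $o(p\M)$, by Theorems \ref{quot} and \ref{prod} and by \eqref{norm}. The same holds with $\widetilde F(\chi)$ replaced by $\chi(-1)\widetilde F(\chi)$ or by the complex conjugate of either, since these are again Mellin transforms of admissible sheaves. Now take $W=\widetilde F$ in \eqref{red}, let $p\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{MT-2}}
We keep the notation of Section 3. The main term comes from the following lemma.

\begin{lemma}\label{sub}
For fixed $k$ and $p\equiv1\pmod k$ we have $\sum_{\omega^k\neq\chi_0}|\LL(\omega^k)|^2\sim p\M$, where $\omega$ runs over characters modulo $p$.
\end{lemma}

\begin{proof}
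The number of $\omega$ with $\omega^k=\chi$ is $\sum_{\zeta^k=1}\chi(\zeta)$. We apply \eqref{red} to each $W(\chi)=\chi(\zeta)$. The terms $\mathcal P_\pm$ are then combinations of sums
\[
\frac{p-1}{\sqrt p}\sum_{a,b\leq N}\alpha_a^\pm\alpha_b^\pm\Kl_2(cab),
\]
which are $o(p\M)$ by Theorem \ref{prod}. Moreover,
\[
\mathcal Q_\pm(W_\pm)=(p-1)\Bigl(\sum_{a\equiv\zeta b}\alpha_a^\pm\alpha_b^\pm\pm\sum_{a\equiv-\zeta b}\alpha_a^\pm\alpha_b^\pm\Bigr).
\]

Consider a congruence $a\equiv\zeta'b$ with $\zeta'^{2k}=1$ and $\zeta'\neq1$. Its solutions are multiples of coprime ones. For a coprime solution, $p$ divides the non-zero integer $a^{2k}-b^{2k}$, so $ab\geq p^{1/(2k)}$. Two distinct coprime solutions satisfy $|ab'-a'b|\geq p$. By the spacing of the fractions $a/b$, a dyadic box $a\asymp N_1$, $b\asymp N_2$ contains $O(1+N_1N_2/p)$ of them. Hence
\[
\sum_{a\equiv\zeta'b}|\alpha_a^\pm\alpha_b^\pm|\leq p^{o(1)}\bigl(p^{-1/(4k)}+N/p\bigr)=o(1).
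\]

Up to $o(p)$, the sum $\sum_\pm\mathcal Q_\pm(W_\pm)$ is therefore $(p-1)(\|\alpha^+\|^2+\zeta\|\alpha^-\|^2)$ if $\zeta=\pm1$, and zero otherwise. We conclude by \eqref{norm}, letting $p\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We also need Katz's description of hypergeometric sheaves.

\begin{lemma}\cite[Theorem 8.4.2]{KaES}\label{katz}
Let $r\geq1$, and let $\eta_1,\dots,\eta_r,\xi_1,\dots,\xi_r$ be characters modulo $p$ with $\eta_i\neq\xi_j$ for all $i,j$. Put
\[
\Pi(\omega)=\prod_{j=1}^rg(\omega\eta_j)\overline{g(\omega\xi_j)},\qquad
\Hyp(t)=\frac{\sqrt p}{p-1}\sum_{\omega\bmod p}\Pi(\omega)\overline\omega(t).
\]
Then $|\Hyp(t)|\leq r$. On $\Gm\setminus\{1\}$, the function $\Hyp$ is up to sign the trace function of a lisse, tame, geometrically irreducible sheaf $\mathcal H$ of rank $r$ and weight $0$. The inertia invariants of $\mathcal H$ at $1$ have codimension one. The characters in its local monodromy at $0$ are the $\eta_j$.
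\end{lemma}

\begin{proof}[Proof of Theorem \ref{MT-2}]
Let $\Xi$ be the group of characters with $\eta^k=\chi_0$. In Lemma \ref{katz} take all $\eta_j,\xi_j\in\Xi$. Let $\mathcal F$ be the pull-back of $\mathcal H$ by $x\mapsto x^k$, with $\Sigma$ the group of $k$th roots of unity.

We check that $\mathcal F$ is admissible. Geometrically it is a direct sum of irreducible sheaves, say $\iota$ of them, which are translates of one another under $\Sigma$. Exactly one summand is ramified at each point of $\Sigma$, because the invariants there have codimension one. So each summand is ramified at $k/\iota$ points of $\Sigma$. If $\iota=k$, then $\mathcal H$ is induced from a summand, and is therefore unchanged by twisting with any character in $\Xi$. The list $\eta_1,\dots,\eta_r$ would then contain all of $\Xi$, including $\xi_1$. Hence $k/\iota\geq2$, and $\mathcal F$ is admissible.

By orthogonality,
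\[
\sum_{\omega^k=\chi}\Pi(\omega)=\frac1{\sqrt p}\sum_{x\in\F_p^\times}\Hyp(x^k)\chi(x)=\pm\widetilde F(\chi)+O(p^{-1/2}).
\]
Since $\sum_{\chi\neq\chi_0}|\LL(\chi)|^2\ll p\M$, Theorem \ref{MT-1} gives
\begin{equation}\label{weyl}
\sum_{\omega\notin\Xi}\Pi(\omega)|\LL(\omega^k)|^2=o(p\M).
\end{equation}

For $\omega\notin\Xi$, let $z(\omega)$ be the image of $(g(\omega\eta))_{\eta\in\Xi}$ in the quotient of $(S^1)^k$ by the diagonal circle. Every non-trivial character of this torus, evaluated at $z(\omega)$, is one of the products $\Pi(\omega)$. By \eqref{weyl}, Lemma \ref{sub} and Weyl's criterion, the points $z(\omega)$ become equidistributed when they are given the weights $|\LL(\omega^k)|^2/(p\M)$. They are also equidistributed with equal weights, because $\sum_\omega\Pi(\omega)=(p-1)p^{-1/2}\Hyp(1)\ll\sqrt p$.

Expanding $e(na^k/p)$ in multiplicative characters gives
\[
G_k(n,\chi;p)=\sqrt p\sum_{\omega^k=\chi}\overline\omega(n)g(\omega).
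\]
So $G_k(n,\chi;p)$ vanishes unless $\chi=\omega^k$ for some $\omega$. In that case there are $k$ such $\omega$, and
\[
|G_k(n,\chi;p)|^{2m}=p^m\Bigl|\sum_{\eta\in\Xi}\overline\eta(n)g(\omega\eta)\Bigr|^{2m}.
\]
For $\chi\neq\chi_0$ the last factor is a continuous function of $z(\omega)$ with mean value $I_k(m)$. As $n$ varies, only $k$ different functions occur. The two equidistribution statements now give both asymptotic formulas, uniformly in $n$; the term $\chi=\chi_0$ is $O(p^m)$. Finally, $I_2(m)=\binom{2m}m$ for integers $m\geq1$.
\end{proof}

\end{document}
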